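\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\heading}[1]{\vspace{0.8cm}\noindent{\large\bf #1}\nopagebreak\vspace{0.3cm}}
\newcommand{\eop}{\hfill$\square$}
\begin{document}
\begin{center}
{\Large\bf Curves of genus four and six with bounded defect}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Serre asked whether, for a fixed genus $g$, the maximal number of points of a curve over $\F_q$
stays within a bounded distance of the Weil bound. We show that it does for $g=4$ and $g=6$ when
$q$ runs over all powers of $3$, and for $g=4$ when $q$ runs over all powers of $5$. The curves are
coverings with Klein's four group whose Jacobians are isogenous to a power of a variable
elliptic curve. In characteristic $5$ an unknown sign occurs in the number of points. We control it
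by a relation between an elliptic curve and its three quotients of degree $2$.
\end{abstract}

\heading{Introduction}

Let $N_q(g)$ denote the maximal number of rational points of a curve of genus $g$ over $\F_q$,
and put $m=\lfloor 2\sqrt q\rfloor$. By Serre's refinement of the Weil bound, the {\it defect}
$$
\delta_q(g):=q+1+gm-N_q(g)
$$
is non negative. Serre asked whether $\delta_q(g)$ is bounded in terms of $g$ alone (see [S]).
This is true for $g=1$ by the work of Deuring and Waterhouse [W], and for $g=2$ by Serre's
determination of $N_q(2)$.

For $g=3$, Lauter and Serre [L] showed that there is always a curve close to the upper bound or
a curve close to the lower bound. Auer and Top [AT] proved that $\delta_q(3)$ is bounded on the
powers of $3$. Further results in genus $3$ are due to Ibukiyama [I] for squares $q$, to
Nart and Ritzenthaler [NR] in characteristic $2$, and to Mestre [M] in characteristics $3$ and $7$.

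From genus $4$ on there is a new difficulty, since most principally polarized abelian varieties
are not Jacobians. Howe [H] gave an algorithm which is expected, on heuristic grounds, to produce
curves of genus $4$ with small defect. Curves of genus $4$, $5$ and $6$ whose Jacobian is a product
of supersingular elliptic curves are known in many characteristics (see [KHH] and [O]), but they
can come close to the Weil bound only if $q$ is a square. We know of no published proof, for any
$g\ge4$ and any prime $p$, that $\delta_q(g)$ is bounded on all powers of $p$.

The purpose of this paper is to prove this in three cases.

{\bf Theorem:} {\it
\begin{itemize}
\item[\rm(a)] If $q$ is a power of $3$, then $\delta_q(4)\le 20$ and $\delta_q(6)\le 66$.
\item[\rm(b)] If $q$ is a power of $5$, then $\delta_q(4)\le 332$.
\end{itemize}}

This answers Serre's question for these genera in these characteristics. It does not answer the
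question in general. The proof uses identities which hold only modulo $3$ or modulo $5$, and we
obtain nothing for $p\ge7$ or for $g=5$.

The method is the following. An action of $(\Z/2\Z)^2$ on a curve $X$ splits the Jacobian $JX$ into
pieces which can be read off from the quotient curves. We give one-parameter families for which
$$
JX\sim E^g \eqno(1)
$$
over the ground field, with an elliptic curve $E$ of variable $j$-invariant. Then $X$ has
$q+1-ga$ points, where $a$ is the trace of $E$. So it remains to show that the traces which occur
fill whole residue classes of the interval $[-m,m]$.

In Section 1 we collect the facts on Jacobians and elliptic curves which we need. Section 2 treats
characteristic $3$, where both families are built from a single curve of genus $2$. In Section 3 we
construct the family in characteristic $5$. Here the elliptic curve in (1) comes with a quadratic
twist, so that a curve with few points might appear in place of a curve with many points. In
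Section 4 we show that, under suitable congruences, the signs attached to an elliptic curve and to its
three quotients of degree $2$ have product $-1$. Hence both signs occur. Section 5 contains some examples.

Throughout, $k=\F_q$ is a field of odd characteristic $p$ and $\chi$ is its quadratic character.
Curves are smooth, projective and geometrically irreducible, and affine equations stand for their
smooth projective models. The symbol $\sim$ means isogeny over $k$.

\heading{1. Klein coverings and elliptic curves}

The {\it trace} of a curve $X$ over $k$ is $\tr X:=q+1-\#X(k)$. It is the trace of the Frobenius
endomorphism of $JX$, and so it is additive in isogeny decompositions of $JX$.

The following decomposition is a special case of a theorem of Kani and Rosen [KR]. We recall
the proof by idempotents; for complex abelian varieties see also [LR], Proposition 1.1.

{\bf Proposition 1.1:} {\it Let $Y$ be a curve over $k$. Let $u_1,u_2,u_3\in k(Y)$ be functions
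whose product is a square in $k(Y)$ and none of which is a square in $\bar k(Y)$. Denote by $X_i$
and $X$ the curves with function fields $k(Y)(\sqrt{u_i})$ and $k(Y)(\sqrt{u_1},\sqrt{u_2})$. Then
$$
JX\times JY^2\sim JX_1\times JX_2\times JX_3 .
$$
In particular $g_X=g_{X_1}+g_{X_2}+g_{X_3}-2g_Y$.}

{\it Proof:} By Kummer theory $X$ is geometrically irreducible and $X\to Y$ is Galois with group
$G=(\Z/2\Z)^2$. Let $e_0,\dots,e_3$ be the primitive idempotents of $\Q[G]$, where $e_0$ belongs to
the trivial character and $e_i$ to the character by which $G$ acts on $\sqrt{u_i}$. The images $A_i$
of $4e_i$ in $JX$ are defined over $k$. We have $JX\sim A_0\times\dots\times A_3$, $JY\sim A_0$
and $JX_i\sim A_0\times A_i$, which gives the assertion. \eop

We write $E^{(d)}$ for the quadratic twist of an elliptic curve $E$ by $d\in k^*$. Its trace is
$\chi(d)\tr E$. We use the following known facts.

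\begin{itemize}
\item[(E1)] Let $a$ be an integer prime to $p$ with $|a|\le m$, and let $\pi$ be a root of
$T^2-aT+q$. There is an elliptic curve over $k$ of trace $a$ whose endomorphism ring is the maximal
order of $\Q(\pi)$, with $\pi$ acting as the Frobenius ([W], Theorems 4.1 and 4.2). Elliptic curves
over $k$ with the same trace are isogenous ([T]).
\item[(E2)] The curve $y^2=x(x^2+\alpha x+\beta)$ admits an isogeny of degree $2$ onto
$y^2=x(x^2-2\alpha x+\alpha^2-4\beta)$ ([Si], Example III.4.5).
\item[(E3)] If $p\ne3$, the curve $y^2=x^3+(\alpha x+\beta)^2$ admits an isogeny of degree $3$ onto
$y^2=x^3-3(\alpha x+3\beta-\frac49\alpha^3)^2$ ([C], Section 8.4).
\item[(E4)] Let $E$ be given by $y^2=F(x)$ with $F$ cubic, and let $h$ be the coefficient of
$x^{p-1}$ in $F^{(p-1)/2}$. Then $\tr E\equiv N_{k/\F_p}(h) \bmod p$ ([Si], proof of Theorem V.4.1).
\end{itemize}

{\bf Lemma 1.2:} {\it Let $a$ be an integer prime to $p$ with $|a|\le m$.
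\begin{itemize}
\item[\rm(a)] If $a\equiv q+1 \bmod 4$, there is an elliptic curve of trace $a$ all of whose
$2$-torsion points are rational.
\item[\rm(b)] If $q\equiv1 \bmod 4$ and $a\equiv\pm(q+1) \bmod 16$, there is an elliptic curve $E$ of
trace $a$ such that all $2$-torsion points of $E$, and of its three quotients by subgroups of
order $2$, are rational.
\end{itemize}}

{\it Proof:} Take the curve $E$ of (E1). In case (a) the element $(\pi-1)/2$ has trace $(a-2)/2$ and
norm $(q+1-a)/4$. Both are integers, so it is an endomorphism of $E$, and $\pi=1$ on $E[2]$.

In case (b) we have $a\equiv2 \bmod 4$. So $(\pi\mp1)/4$ has integral trace $(a\mp2)/4$ and integral
norm $(q+1\mp a)/16$, and $\pi=\pm1$ on $E[4]$. If $\varphi:E\to E'$ has degree $2$, then
$E'[2]\subset\varphi(E[4])$. Hence the Frobenius is the identity on $E[2]$ and on $E'[2]$. \eop

\heading{2. Characteristic three}

In this section $p=3$. For $w\in k^*$ consider the curves
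$$
E_w:\ y^2=x^3+x^2-w^2\qquad\mbox{and}\qquad H_w:\ v^2=(z^3-z)^2-w^2 .
$$
The cubic has discriminant $w^2$, and the sextic is the product of the coprime separable cubics
$z^3-z\pm w$. So these curves have genus $1$ and $2$. The relation between them is known from the
theory of ternary Kloosterman sums (see [KL] and [GSV]). We need it in the following explicit form.

{\bf Lemma 2.1:} {\it $JH_w\sim E_w^2$. Moreover the curve
$$
Y_w:\ r^2=u\,\bigl(u(u-1)^2-w^2\bigr)
$$
is an elliptic curve isogenous to $E_w$, and $k(H_w)=k(Y_w)(\sqrt u)$.}

{\it Proof:} Put $u=z^2$ and $r=zv$. Then $v^2=u(u-1)^2-w^2$, and $k(H_w)$ is a biquadratic extension
of $k(u)$ with intermediate fields $k(z)$, $k(u,v)$ and $k(u,r)=k(Y_w)$. The substitution $u=x+1$
identifies $k(u,v)$ with $k(E_w)$. On $Y_w$ put $x=w^2-w^2/u$ and $y=w^2r/u^2$. Then
$$
y^2=x^2-w^6/u^3=x^3+x^2-w^6 ,
$$
where the second equality uses $p=3$. So $Y_w\simeq E_{w^3}$, which is the image of $E_w$ under the
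isogeny $(x,y)\mapsto(x^3,y^3)$. Now Proposition 1.1 gives $JH_w\sim E_w\times Y_w\sim E_w^2$. \eop

We glue three copies of $H_w$ in two ways, first over $Y_w$ and then over the projective line. The
first construction gives the classical family of curves of genus $4$ with an action of $S_4$.

{\bf Proposition 2.2:} {\it The curve
$$
X_w:\quad z_1^2+z_2^2+z_3^2=1,\qquad z_1z_2z_3=w
$$
has genus $4$, and $JX_w\sim E_w^4$.}

{\it Proof:} Let $Y$ be given by $u_1+u_2+u_3=1$ and $u_1u_2u_3=w^2$. Since $4=1$ in $k$, we have
$$
(u_1-u_2)^2=(u_3-1)^2-w^2/u_3 .
$$
So $u=u_3$, $r=u_3(u_1-u_2)$ identifies $Y$ with $Y_w$, and $k(Y)(\sqrt{u_3})\simeq k(H_w)$. By symmetry
the same holds for $u_1$ and $u_2$. In particular no $u_i$ is a square in $\bar k(Y)$. The product of
the $u_i$ is a square, and $k(X_w)=k(Y)(\sqrt{u_1},\sqrt{u_2})$. By Proposition 1.1 and Lemma 2.1 we
obtain $JX_w\times E_w^2\sim E_w^6$. We may cancel $E_w^2$ by Poincar\'e's reducibility theorem. \eop

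{\bf Proposition 2.3:} {\it Suppose that $E_w$ has a rational point of order $2$. Then the curve
$$
Z_w:\quad v_1^2=(z^3-z)(z^3-z+w),\qquad v_2^2=(z^3-z)(z^3-z-w)
$$
has genus $6$, and $JZ_w\sim E_w^6$.}

{\it Proof:} Let $x_0\in k$ satisfy $x_0^3+x_0^2=w^2$, and put $b=w/x_0$. Then $b^2=x_0+1$, so that
$b^3-b=w$. Write $t=z^3-z$. The translation $z\mapsto z+b$ is defined over $k$ and sends $t$ to $t+w$.
Hence it permutes cyclically the three polynomials
$$
(t-w)(t+w),\qquad t(t-w),\qquad t(t+w).
$$
Their product is a square and the first one defines $H_w$. So Proposition 1.1, applied to the
$z$-line, gives $JZ_w\sim JH_w^3\sim E_w^6$. \eop

{\bf Theorem 2.4:} {\it Let $q$ be a power of $3$, and let $a\equiv1 \bmod 3$ be an integer with $|a|\le m$.
\begin{itemize}
\item[\rm(a)] If $a$ is odd or $a\equiv q+1 \bmod 4$, there is a curve of genus $4$ over $\F_q$ with
exactly $q+1-4a$ points.
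\item[\rm(b)] If $a\equiv q+1 \bmod 4$, there is a curve of genus $6$ over $\F_q$ with exactly
$q+1-6a$ points.
\end{itemize}}

{\it Proof:} Choose an elliptic curve $E$ of trace $a$. If $a\equiv q+1 \bmod 4$, choose it as in
Lemma 1.2(a). Being ordinary, $E$ has an equation $y^2=x^3+cx^2+d$ with $cd\ne0$. If $a$ is odd, then
$\#E(k)$ is odd and the cubic is irreducible. Otherwise the cubic splits. In both cases its
discriminant $-c^3d$ is a square.

Since $3$ divides $\#E(k)=q+1-a$, there is a rational point $(x,y)$ of order $3$. The third division
polynomial of $E$ is $c(x^3+d)$. So this point satisfies $x\ne0$ and $y^2=cx^2$, which shows that $c$ is a
square. After scaling we may assume that $c=1$. Then $-d$ is a square, that is $E\simeq E_w$ for some
$w\in k^*$. The assertions follow from Propositions 2.2 and 2.3. \eop

{\bf Corollary 2.5:} {\it If $q$ is a power of $3$, then $\delta_q(4)\le20$ and $\delta_q(6)\le66$.}

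{\it Proof:} There is an integer $a\equiv1 \bmod 6$ with $-m\le a\le -m+5$, and $|a|\le m$ since
$m\ge3$. So Theorem 2.4(a) gives $\delta_q(4)\le4\cdot5$. If $q\ge9$, then $m\ge6$, and Theorem 2.4(b)
applies to the integer $a\equiv q+1 \bmod 12$ with $-m\le a\le -m+11$. This gives
$\delta_q(6)\le6\cdot11$. For $q=3$ the last inequality is trivial, since $q+1+6m=22$. \eop

\heading{3. A family in characteristic five}

In this section and the next $p=5$. Note that $\chi(-1)=1$ and $\chi(-3)=\chi(2)$. For $t\in k$ with
$t\ne\pm2$ put
$$
f_t(s)=s^3-3s-t\qquad\mbox{and}\qquad E_t:\ y^2=x^3+(3x+t+2)^2 .
$$
The discriminant of $f_t$ is $27(4-t^2)=2(4-t^2)\ne0$. We have
$$
f_t(s)=(s-1)^2(s+2)-(t+2)=(s+1)^2(s-2)-(t-2). \eqno(3.1)
$$
The first of these equalities shows that the substitution $x=-(t+2)/(s+2)$ gives
$$
x^3+(3x+t+2)^2=\frac{(t+2)^2}{(s+2)^4}\,(s+2)f_t(s). \eqno(3.2)
$$
So $E_t$ is an elliptic curve, isomorphic to $y^2=(s+2)f_t(s)$. All its $2$-torsion points are
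rational if and only if $f_t$ splits over $k$. We write $a(t):=\tr E_t$.

{\bf Lemma 3.1:} {\it
\begin{itemize}
\item[\rm(a)] $a(-t)=\chi(2)\,a(t)$.
\item[\rm(b)] $a(t)\equiv N_{k/\F_5}(2t) \bmod 5$. In particular, if $a(t)\equiv\pm2 \bmod 5$, then
$t\ne0$ and $\chi(2t)=-1$.
\end{itemize}}

{\it Proof:} (a) By (E3) the curve $E_t$ is isogenous to $y^2=x^3-27(x+t-2)^2$. Replacing $x$ by $-3x$
turns the right hand side into $-27\,\bigl(x^3+(3x-t+2)^2\bigr)$. So $E_t\sim E_{-t}^{(-3)}$.

(b) The coefficient of $x^4$ in $\bigl(x^3+(3x+t+2)^2\bigr)^2$ is $81+12(t+2)=2t$. Now apply (E4), and
note that $\chi(u)=N_{k/\F_5}(u)^2$ in $\F_5$. \eop

Suppose in addition that $t\ne0$, and consider the reciprocal cubic
$$
f_t^*(s)=s^3f_t(1/s)=1-3s^2-ts^3 .
$$
We define the curve $X_t$ by
$$
X_t:\quad y_1^2=(2-t)(s+2)f_t(s),\qquad y_2^2=(2-t)(s+2)f_t^*(s).
$$
It is a fibre product of two double coverings of genus $1$ with one common branch point, a type of
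curve used by Howe in [H].

{\bf Proposition 3.2:} {\it Let $t\ne0,\pm2$. Then $X_t$ has genus $4$, and
$$
JX_t\sim\bigl(E_t^{(2-t)}\bigr)^3\times E_t^{(2(2+t))} .
$$}

{\it Proof:} Put $v=s+1/s$. We have $f_t(s)-f_t(1/s)=(s-1/s)^3$ and $f_t(\pm1)\ne0$. So the separable
cubics $f_t$ and $f_t^*$ are coprime. Moreover $f_t(-2)=-(t+2)$ and $f_t^*(-2)=3(t-2)$ are not zero.
Hence the two equations of $X_t$ define curves $C_1$ and $C_2$ of genus $1$, and
$$
C_3:\ y^2=f_t(s)f_t^*(s)
$$
has genus $2$. By Proposition 1.1 the curve $X_t$ has genus $4$ and
$JX_t\sim JC_1\times JC_2\times JC_3$. We identify the three factors.

By (3.2) we have $C_1\simeq E_t^{(2-t)}$.

On $C_2$ put $\sigma=-1/s$. Since $f_t(-\sigma)=-f_{-t}(\sigma)$, we obtain
$$
(y_2/s^2)^2=(2-t)(2\sigma-1)f_{-t}(\sigma)=2(2-t)(\sigma+2)f_{-t}(\sigma).
$$
The last equality holds because $-1=4$ in $k$. This is the step which requires $p=5$. So
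$C_2\simeq E_{-t}^{(2(2-t))}$, and this curve is isogenous to $E_t^{(2-t)}$ by Lemma 3.1(a).

For $C_3$ we have $f_t(s)f_t^*(s)=s^3h_t(v)$ with
$$
h_t(v)=-tv^3-3v^2+6tv+t^2+16 .
$$
The functions $\eta_\pm=y(s\pm1)/s^2$ satisfy
$$
D_\pm:\ \eta_\pm^2=(v\pm2)\,h_t(v).
$$
So $k(C_3)$ is a biquadratic extension of $k(v)$ with intermediate fields $k(s)$, $k(D_+)$ and $k(D_-)$.
Hence $JC_3\sim JD_+\times JD_-$ by Proposition 1.1. Put $c=2-t$. Then
$$
h_t(v)=c^2+6c(v+2)+(9-6c)(v+2)^2+(c-2)(v+2)^3 .
$$
With $x+1=c/(v+2)$ this gives
$$
\frac{c\,\eta_+^2}{(v+2)^4}=(x+1)^3+6(x+1)^2+(9-6c)(x+1)+c(c-2)=x^3+(3x+t+2)^2 .
$$
So $D_+\simeq E_t^{(2-t)}$. Finally $h_t(v)=h_{-t}(-v)$. Therefore $D_-$ is the twist by $-1$ of the
curve $D_+$ with parameter $-t$, that is $D_-\simeq E_{-t}^{(-(2+t))}$. By Lemma 3.1(a) this curve is
isogenous to $E_t^{(2(2+t))}$. \eop

{\bf Corollary 3.3:} {\it Let $t\ne0,\pm2$, and suppose that the discriminant $2(4-t^2)$ of $f_t$ is
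a square. Then $JX_t\sim\bigl(E_t^{(2-t)}\bigr)^4$ and
$$
\#X_t(k)=q+1-4\,\varepsilon(t)\,a(t),\qquad\mbox{where }\ \varepsilon(t):=\chi(2-t).
$$
This applies in particular if all $2$-torsion points of $E_t$ are rational.} \eop

\heading{4. The sign}

We do not know how to compute $\varepsilon(t)$ from the trace $a(t)$. Instead we compare its values at
several curves of one isogeny class. For this we need the effect of an isogeny of degree $2$ on the
parameter $t$.

{\bf Lemma 4.1:} {\it Let $t\ne0,\pm2$, and let $s\in k$ be a root of $f_t$. Put $s'=-2/s$ and
$t'=s'^3-3s'$. Then $t'\ne\pm2$, and there is an isogeny $E_t\to E_{t'}$ of degree $2$ over $k$.}

{\it Proof:} By (3.1) we have $s\ne0,\pm1,\pm2$. The same then holds for $s'$, so that $t'\ne\pm2$.
Since $t+2=(s-1)^2(s+2)$, replacing $x$ by $x-(s-1)^2$ brings $E_t$ into the form
$y^2=x\bigl(x^2+\alpha(s)x+\beta(s)\bigr)$ with
$$
\alpha(s)=3(2+2s-s^2),\qquad \beta(s)=3(s-1)^3(s+1).
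$$
The same holds for $E_{t'}$ with $s'$ in place of $s$. Now
$$
s^2\alpha(s')=-2\alpha(s),\qquad s^4\beta(s')=-3(s+2)^3(s-2)=\alpha(s)^2-4\beta(s).
$$
So $(x,y)\mapsto(s^2x,s^3y)$ identifies $E_{t'}$ with the quotient of $E_t$ given in (E2). \eop

{\bf Proposition 4.2:} {\it Let $t\ne0,\pm2$, and suppose that the roots $s_1,s_2,s_3$ of $f_t$ lie in
$k$. Let $t_1,t_2,t_3$ be the parameters attached to them by Lemma 4.1. Then
$$
\varepsilon(t)\,\varepsilon(t_1)\,\varepsilon(t_2)\,\varepsilon(t_3)=\chi(2t).
$$}

{\it Proof:} By (3.1) we have $2-t_i=(s_i'+1)^2(2-s_i')$ with $s_i'=-2/s_i$. Hence
$$
\varepsilon(t_i)=\chi\bigl(2(s_i+1)/s_i\bigr).
$$
Since $s_1s_2s_3=t$ and $(s_1+1)(s_2+1)(s_3+1)=-f_t(-1)=t-2$, the product of these three signs is
$\chi(2t)\chi(t-2)=\chi(2t)\varepsilon(t)$. \eop

By Lemma 3.1(b) the right hand side depends only on $a(t)$ modulo $5$, so we are free to prescribe it.
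Call an integer $a$ {\it admissible} if
$$
a\equiv\pm(q+1) \bmod 3,\qquad a\equiv\pm(q+1) \bmod 16,\qquad a\equiv\pm2 \bmod 5,
$$
where the three signs are independent of each other.

{\bf Theorem 4.3:} {\it Let $q$ be a power of $5$, and let $a$ be an admissible integer with $|a|\le m$.
Then there is a curve of genus $4$ over $\F_q$ with exactly $q+1-4a$ points.}

{\it Proof:} We show that both numbers $q+1\pm4a$ occur. So we may replace $a$ by $-a$ and assume that
$a\equiv q+1 \bmod 3$. Let $E$ be an elliptic curve of trace $a$ as in Lemma 1.2(b). It has a rational
point of order $3$. If we move this point to $x=0$ and denote its tangent by $y=\alpha x+\beta$, the
equation of $E$ becomes $y^2=x^3+(\alpha x+\beta)^2$. Here $\alpha\ne0$, since otherwise $5$ would
divide $a$ by (E4). After scaling we may assume that $\alpha=3$. So $E\simeq E_t$ for some $t\in k$,
and $t\ne\pm2$ because $E$ is smooth. By Lemma 3.1(b) we have $t\ne0$ and $\chi(2t)=-1$.

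All $2$-torsion points of $E_t$ are rational, so $f_t$ splits. Put $t_0=t$ and let $t_1,t_2,t_3$ be as
in Proposition 4.2. By Lemma 4.1 we have $t_i\ne\pm2$ and $a(t_i)=a$, and hence $t_i\ne0$ by
Lemma 3.1(b). By the choice of $E$, all $2$-torsion points of $E_{t_i}$ are rational. So Corollary 3.3
gives
$$
\#X_{t_i}(k)=q+1-4\,\varepsilon(t_i)\,a\qquad\mbox{for } i=0,\dots,3 .
$$
According to Proposition 4.2 the product of the four signs $\varepsilon(t_i)$ is $-1$. Hence both
$+1$ and $-1$ occur among them. \eop

{\bf Corollary 4.4:} {\it If $q$ is a power of $5$, then $\delta_q(4)\le332$.}

{\it Proof:} The admissible integers are the following.
\begin{center}
\begin{tabular}{c|l|c}
$q \bmod 48$ & admissible classes modulo $240$ & largest gap\\
\hline
$1$  & $\pm2,\ \pm62,\ \pm82,\ \pm98$ & $60$\\
$5$  & $\pm42,\ \pm102$ & $84$\\
$25$ & $\pm22,\ \pm38,\ \pm58,\ \pm118$ & $60$\\
$29$ & $\pm18,\ \pm78$ & $84$
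\end{tabular}
\end{center}
So there is an admissible $a$ with $-m\le a\le -m+83$. If $q\ge625$, then $m\ge50$ and $|a|\le m$, and
Theorem 4.3 gives $\delta_q(4)\le4\cdot83$. If $q\le125$, the inequality is trivial, since
$q+1+4m\le214$. \eop

Corollaries 2.5 and 4.4 together prove the theorem of the introduction.

\heading{5. Examples}

The constants above describe the worst case. For particular fields the curves are often much
closer to the upper bound.

{\bf 5.1. Fields over which the bound is attained}

Let $q$ be an odd power of $3$, so that $q+1\equiv0 \bmod 4$. Theorem 2.4 with $a=-m$ gives

{\bf Proposition 5.1:} {\it If $m\equiv5,8$ or $11 \bmod 12$, then $N_q(4)=q+1+4m$. If
$m\equiv8 \bmod 12$, then also $N_q(6)=q+1+6m$.} \eop

For instance, for $q=3^{13}=1594323$ we have $m=2525\equiv5 \bmod 12$. Hence $N_q(4)=1604424$.

{\bf 5.2. Small fields of characteristic three}

For $q=9$ and $a=-5$, Theorem 2.4 gives a curve of genus $4$ with $30$ points. For $q=27$ and $a=-8$ it
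gives a curve of genus $6$ with $76$ points. For $q=3^7$ we have $m=93$, and $a=-92$ gives
$\delta_q(4)\le4$ and $\delta_q(6)\le6$.

{\bf 5.3. The field with five elements}

Let $q=5$ and $t=1$. Then $2(4-t^2)=1$, $\varepsilon(1)=1$ and $a(1)=-3$. By Corollary 3.3 the curve
$$
y_1^2=(s+2)(s^3-3s-1),\qquad y_2^2=(s+2)(1-3s^2-s^3)
$$
has $18$ points. This agrees with a direct count: there are four points over each of
$s=1,2,4,\infty$, two over $s=3$, and none over $s=0$.

\vspace{0.6cm}
\begin{center}
{\bf References}
\end{center}
\begin{itemize}
\item[{[AT]}] Auer, R., Top, J.: Some genus 3 curves with many points, in: Algorithmic Number Theory
(ANTS V), Springer LNCS 2369 (2002), 163--171.
\item[{[C]}] Cohen, H.: Number Theory, Vol. I, Graduate Texts in Math. 239, Springer (2007).
\item[{[GSV]}] van der Geer, G., Schoof, R., van der Vlugt, M.: Weight formulas for ternary Melas codes,
Math. Comp. 58 (1992), 781--792.
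\item[{[H]}] Howe, E. W.: Quickly constructing curves of genus 4 with many points, Contemp. Math. 663
(2016), 149--173.
\item[{[I]}] Ibukiyama, T.: On rational points of curves of genus 3 over finite fields, T\^ohoku Math. J.
45 (1993), 311--329.
\item[{[KR]}] Kani, E., Rosen, M.: Idempotent relations and factors of Jacobians, Math. Ann. 284 (1989),
307--327.
\item[{[KL]}] Katz, N. M., Livn\'e, R.: Sommes de Kloosterman et courbes elliptiques universelles en
caract\'eristiques 2 et 3, C. R. Acad. Sci. Paris 309 (1989), 723--726.
\item[{[KHH]}] Kudo, M., Harashita, S., Howe, E. W.: Algorithms to enumerate superspecial Howe curves of
genus 4, in: ANTS XIV, Open Book Series 4 (2020), 301--316.
\item[{[LR]}] Lange, H., Recillas, S.: Abelian varieties with group action, J. reine angew. Math. 575
(2004), 135--155.
\item[{[L]}] Lauter, K.: The maximum or minimum number of rational points on genus three curves over
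finite fields, with an appendix by J.-P. Serre, Compositio Math. 134 (2002), 87--111.
\item[{[M]}] Mestre, J.-F.: Courbes de genre 3 avec $S_3$ comme groupe d'automorphismes, preprint (2010).
\item[{[NR]}] Nart, E., Ritzenthaler, C.: Genus 3 curves with many involutions and application to maximal
curves in characteristic 2, Contemp. Math. 521 (2010), 71--85.
\item[{[O]}] Ohashi, R.: Generalized Howe curves of genus 4, 5, and 6 with completely decomposable
Jacobians, arXiv:2604.18074 (2026).
\item[{[S]}] Serre, J.-P.: Rational Points on Curves over Finite Fields, Documents Math\'ematiques 18,
Soc. Math. France (2020).
\item[{[Si]}] Silverman, J. H.: The Arithmetic of Elliptic Curves, 2nd edition, Graduate Texts in Math. 106,
Springer (2009).
\item[{[T]}] Tate, J.: Endomorphisms of abelian varieties over finite fields, Invent. Math. 2 (1966),
134--144.
\item[{[W]}] Waterhouse, W. C.: Abelian varieties over finite fields, Ann. Sci. \'Ecole Norm. Sup. (4) 2
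(1969), 521--560.
\end{itemize}
\end{document}
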